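\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\calF{{\cal F}}
\def\calT{{\cal T}}
\def\calD{{\cal D}}
\def\calE{{\cal E}}

\begin{document}

\title{{\bf Frankl's Conjecture on Generalized Kneser Graphs\\ Contradicts Tur\'an's Tetrahedron Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Kneser graph $K(n,k,s)$ has the $k$-subsets of $\{1,2,\ldots,n\}$ as its vertices, two of them being adjacent when they share fewer than $s$ elements. Its chromatic number is at most the Tur\'an number $T(n,k,s)$. In 1985, Frankl proved that equality holds for $s=2$ and large $n$, and conjectured the same for all $k>s\geq 2$. We show that this conjecture and Tur\'an's conjecture on $T(n,4,3)$ cannot both be true. For every $n \geq 8$ that is not divisible by $3$, we properly color $K(n,4,3)$ with fewer colors than the value predicted by Tur\'an. The coloring is explicit and unconditional, whereas the resulting refutation of Frankl's conjecture is conditional on Tur\'an's.

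We also prove, with no assumption, that the chromatic number of $K(n,k,s)$ is at least $T(n,k,s)-O(n^{s-1})$ for all fixed $k>s\geq 2$. This sharpens the $o(n^s)$ error term of Frankl and F\"uredi. Both results extend to the Kneser hypergraphs considered by Alon, Frankl, and Lov\'asz.
\end{abstract}

\section{Introduction}

For integers $n \geq k > s \geq 1$, the generalized Kneser graph $K(n,k,s)$ is the graph on the $k$-subsets of $[n]=\{1,2,\ldots,n\}$ in which two sets are adjacent if their intersection has fewer than $s$ elements. A proper coloring of this graph is a partition of the $k$-subsets of $[n]$ into $s$-intersecting families. The case $s=1$ is that of the usual Kneser graphs, whose chromatic number $n-2k+2$, for $n \geq 2k$, was conjectured by Kneser~\cite{Kneser55} and established by Lov\'asz~\cite{Lovasz78}.

The simplest $s$-intersecting families are the stars, which consist of the sets that contain a given $s$-set. A collection of stars covers the vertices of $K(n,k,s)$ precisely when their centers form a Tur\'an system, that is, when every $k$-subset of $[n]$ contains one of them. The smallest size of such a system is the Tur\'an number $T(n,k,s)$, and therefore
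\begin{equation}\label{eq:upper}
\chi(K(n,k,s)) \leq T(n,k,s).
\end{equation}
For $s=1$ this bound equals $n-k+1$, and it is not tight. The picture changes for $s=2$. Tort~\cite{Tort83} determined the chromatic number of $K(n,3,2)$, and Frankl~\cite{Frankl85} proved that equality holds in~\eqref{eq:upper} for $s=2$, every $k \geq 3$, and all sufficiently large $n$. Frankl further proposed the following conjecture (see also~\cite{AH14}).

\begin{conjecture}[Frankl~\cite{Frankl85}]\label{conj:Frankl}
For all integers $k>s\geq 2$ and every sufficiently large $n$,
\[\chi(K(n,k,s)) = T(n,k,s).\]
\end{conjecture}

Frankl and F\"uredi~\cite{FF86} confirmed the conjecture asymptotically, showing that $\chi(K(n,k,s)) = (1-o(1))\cdot T(n,k,s)$. Alon, Frankl, and Lov\'asz~\cite{AFL86} extended their result to colorings in which no color class has $r$ members with pairwise intersections smaller than $s$. They proved that $(1-o(1)) \cdot T(n,k,s)/(r-1)$ colors are needed, and that the error term can be dropped for $s=2$.

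The first case of Conjecture~\ref{conj:Frankl} not covered by Frankl's theorem is $(k,s)=(4,3)$. Here the right-hand side is the subject of one of the oldest problems of extremal combinatorics, Tur\'an's tetrahedron problem~\cite{Turan41} (see, e.g.,~\cite{Sidorenko95,Keevash11}). Tur\'an found a system of $t(n)$ triples that covers all the $4$-subsets of $[n]$, where
\begin{equation}\label{eq:t(n)}
t(n) = \begin{cases}
m(m-1)(2m-1) & \mbox{if } n=3m,\\
m^2(2m-1) & \mbox{if } n=3m+1,\\
m^2(2m+1) & \mbox{if } n=3m+2,
\end{cases}
\end{equation}
and conjectured that it is optimal.

\begin{conjecture}[Tur\'an]\label{conj:Turan}
For every $n \geq 4$, $T(n,4,3)=t(n)$.
\end{conjecture}

Many other systems of size $t(n)$ are known~\cite{Brown83,Kostochka82,FDF88,Frohmader08}, and for recent progress on the density version of the problem see~\cite{JPILY26}. A recent preprint~\cite{TuranFalse26} announces that Tur\'an's more general conjecture, on complete $3$-uniform hypergraphs of arbitrary order, is false. To the best of our knowledge, Conjecture~\ref{conj:Turan} remains open.

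The chromatic number of $K(n,4,3)$ is the clique covering number of the Johnson graph $J(n,4)$, which was studied computationally by J{\o}rgensen~\cite{Jorgensen25}. It is smaller than $t(n)$ for small $n$. For example, it is at most $76$ for $n=12$, where $t(12)=84$, and at most $141$ for $n=14$, where $t(14)=144$. At $n=15$, however, the best coloring found in~\cite{Jorgensen25} uses $182$ colors, while $t(15)=180$. These data leave open whether the saving persists for large $n$.

\subsection{Our Contribution}

Our main result shows that it does.

\begin{theorem}\label{thm:main}
For every integer $n \geq 8$ that is not divisible by $3$,
\[\chi(K(n,4,3)) \leq t(n)-1.\]
\end{theorem}

It follows that at least one of the two conjectures above is false.

\begin{corollary}\label{cor:incompatible}
If $T(n,4,3)=t(n)$ for infinitely many integers $n$ that are not divisible by $3$, then Conjecture~\ref{conj:Frankl} fails for $(k,s)=(4,3)$. In particular, Conjecture~\ref{conj:Turan} implies that Conjecture~\ref{conj:Frankl} is false.
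\end{corollary}

We emphasize that Corollary~\ref{cor:incompatible} falls short of an unconditional disproof of Conjecture~\ref{conj:Frankl}. To remove its assumption by our method, one would have to know that Tur\'an's construction is optimal for infinitely many of the relevant values of $n$. What we prove unconditionally is that any proof of Frankl's conjecture would disprove Tur\'an's conjecture for all large $n$ not divisible by $3$.

The same obstacle appears in the setting of~\cite{AFL86}. For $r \geq 2$, let $\chi_r(n,k,s)$ denote the least number of colors in a coloring of the $k$-subsets of $[n]$ with no $r$ sets of one color whose pairwise intersections are all smaller than $s$. In particular, $\chi_2(n,k,s) = \chi(K(n,k,s))$. The following corollary says that, under Tur\'an's conjecture, the error term in the theorem of Alon, Frankl, and Lov\'asz cannot be dropped for $s=3$, whatever the value of $r$.

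\begin{corollary}\label{cor:hyper}
For every $r \geq 2$, there are infinitely many integers $n$ for which
\[(r-1) \cdot \chi_r(n,4,3) \leq t(n)-1.\]
\end{corollary}

Our second result is unconditional and limits the extent to which Conjecture~\ref{conj:Frankl} can fail. For fixed $k$ and $s$, the number $T(n,k,s)$ has order $n^s$, and the bounds stated in~\cite{FF86,AFL86} have an error of $o(n^s)$. We reduce the error to $O(n^{s-1})$. Call a color class {\em trivial} if it is contained in a union of at most $r-1$ stars.

\begin{theorem}\label{thm:lower}
For integers $k>s\geq 2$ and $r \geq 2$, put $C = (r-1)^2 \cdot k \cdot \binom{k}{s}$. Then, for every $n \geq 2Ck$,
\[ T(n,k,s) - 2C \cdot n^{s-1} \leq (r-1) \cdot \chi_r(n,k,s) \leq T(n,k,s)+r-2.\]
Moreover, in every coloring that attains $\chi_r(n,k,s)$, at most $4C \cdot n^{s-1}+2(r-2)$ of the color classes are non-trivial.
\end{theorem}

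\subsection{Proof Overview}

Let us first recall why stars are optimal for $s=2$. A $2$-intersecting family of $k$-sets that is not contained in a star has only $O(n^{k-3})$ members. On the other hand, deleting one pair from an optimal Tur\'an system leaves $\Omega(n^{k-2})$ of the $k$-sets uncovered. A single family of the former kind is thus far too small to replace a star.

For $s=3$, some systems of size $t(n)$ contain triples whose deletion uncovers almost nothing. In Tur\'an's construction, fix two elements $u,u'$ of one part, and consider the triples that contain both of them. When the parts are not all of the same size, these triples can be chosen in a second way at no extra cost. Ties of this kind are familiar from the alternative constructions of~\cite{Brown83,Kostochka82,Frohmader08}. In the second choice, some of the triples have only one task, which is to cover the $4$-sets $\{u,u',x,y\}$ with $x$ and $y$ in a certain part of size $q$. These $4$-sets induce a copy of the usual Kneser graph on the pairs of a $q$-set. Covering it by stars takes $q-1$ colors, whereas Kneser's coloring~\cite{Kneser55}, whose last class is a triangle, takes $q-2$. This saves one color and gives Theorem~\ref{thm:main}.

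For Theorem~\ref{thm:lower}, we describe each color class by a bounded number of kernels, as in~\cite{HR73,FF86,AFL86}. A non-trivial class has at most $r-2$ kernels of size $s$, and its other kernels have size $s+1$. We then restrict the coloring to a random subset of $[n]$ whose density is a small constant. The kernels of size $s+1$ are less likely to survive, so we can afford to replace each survivor by an $s$-set. The result is a Tur\'an system on linearly many elements. Blowing it up to $n$ elements costs only $O(n^{s-1})$ additional sets.

\subsection{Outline}
Section~\ref{sec:pre} collects definitions and basic facts on Tur\'an systems. Section~\ref{sec:coloring} presents the coloring and proves Theorem~\ref{thm:main} and its corollaries. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissible Families}

We write $\binom{X}{k}$ for the family of $k$-subsets of a set $X$. A family of sets is {\em $s$-intersecting} if every two of its members share at least $s$ elements.

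\begin{definition}\label{def:admissible}
For integers $k>s \geq 1$ and $r \geq 2$, a family $\calF \subseteq \binom{[n]}{k}$ is {\em $(r,s)$-admissible} if it has no $r$ members whose pairwise intersections are all of size smaller than $s$. It is {\em trivial} if there are at most $r-1$ sets of size $s$ such that every member of $\calF$ contains one of them.
\end{definition}

\noindent
Thus $\chi_r(n,k,s)$ is the least number of $(r,s)$-admissible families that cover $\binom{[n]}{k}$. By the pigeonhole principle, a union of at most $r-1$ families, each of which is $s$-intersecting, is $(r,s)$-admissible. Merging the classes of a proper coloring of $K(n,k,s)$ in groups of $r-1$ and using~\eqref{eq:upper}, we obtain the following.

\begin{fact}\label{fact:merge}
For all $n \geq k>s \geq 1$ and $r \geq 2$,
\[ \chi_r(n,k,s) \leq \Big \lceil \frac{\chi(K(n,k,s))}{r-1} \Big \rceil \leq \Big \lceil \frac{T(n,k,s)}{r-1} \Big \rceil.\]
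\end{fact}

\subsection{Tur\'an Systems}

A family of sets {\em covers} a set $A$ if one of its members is contained in $A$. A {\em Tur\'an $(k,s)$-system} on a set $X$ is a subfamily of $\binom{X}{s}$ that covers every $k$-subset of $X$. The next lemma is the standard blow-up argument (see, e.g.,~\cite{Sidorenko95,Keevash11}), and we include its short proof.

\begin{lemma}\label{lemma:blowup}
For all integers $k>s\geq 2$ and $n,m \geq k$,
\[ \frac{T(n,k,s)}{\binom{n}{s}} \leq \frac{T(m,k,s)}{\binom{m}{s}} + \frac{1}{m} \cdot \binom{s}{2}.\]
\end{lemma}

\begin{proof}
Let $\calT$ be a smallest Tur\'an $(k,s)$-system on $[m]$, and let $h:[n] \rightarrow [m]$ be a uniformly random function. Let $\calT'$ consist of the sets $D \in \binom{[n]}{s}$ such that either $h$ is not injective on $D$, or $h(D) \in \calT$.

Consider a set $A \in \binom{[n]}{k}$. If $h$ is not injective on $A$, then by $s \geq 2$ it is not injective on some $s$-subset of $A$. Otherwise, $h(A)$ is a $k$-set, so it contains a member of $\calT$. In both cases $\calT'$ covers $A$, hence $|\calT'| \geq T(n,k,s)$ for every $h$.

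For a fixed $s$-set $D$, the probability that $h$ is not injective on $D$ is at most $\binom{s}{2}/m$. Conditioned on injectivity, $h(D)$ is uniformly distributed over $\binom{[m]}{s}$. The lemma follows by taking the expectation of $|\calT'|$.
\end{proof}

\subsection{Tur\'an's Construction}\label{sec:Turan}

Let $V_1,V_2,V_3$ be a partition of $[n]$, with indices taken modulo $3$, and put $n_i = |V_i|$. Let $\calT(V_1,V_2,V_3)$ be the family of all triples that are contained in some $V_i$, together with all triples that have two elements in some $V_i$ and one element in $V_{i+1}$.

\begin{fact}\label{fact:Turan}
The family $\calT(V_1,V_2,V_3)$ is a Tur\'an $(4,3)$-system on $[n]$. If $(n_1,n_2,n_3)$ is one of $(m,m,m)$, $(m+1,m,m)$, and $(m+1,m+1,m)$, then its size is $t(n)$.
\end{fact}

\begin{proof}
A $4$-set with at least three elements in one part is clearly covered. Any other $4$-set either has two elements in one part and one in each of the others, or has two elements in each of two parts. In both cases there is an $i$ such that the set has two elements in $V_i$ and at least one in $V_{i+1}$, so it is covered.

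The size of the family is $\sum_{i=1}^{3} \big( \binom{n_i}{3} + \binom{n_i}{2} \cdot n_{i+1} \big)$. For the sizes $(m,m,m)$ this equals $m(m-1)(2m-1)$. Adding an element to $V_1$ creates $2\binom{m}{2}+m^2 = m(2m-1)$ new triples, for a total of $m^2(2m-1)$. Then, adding an element to $V_2$ creates $\binom{m}{2}+m^2+\binom{m+1}{2} = 2m^2$ new triples, for a total of $m^2(2m+1)$. These values agree with~\eqref{eq:t(n)}.
\end{proof}

\section{A Coloring with Fewer Colors than Tur\'an's Construction}\label{sec:coloring}

Throughout this section, $n \geq 8$ is an integer that is not divisible by $3$. Fix a partition $V_1,V_2,V_3$ of $[n]$ whose part sizes are $(m+1,m,m)$ if $n=3m+1$, and $(m+1,m+1,m)$ if $n=3m+2$. In both cases,
\begin{equation}\label{eq:sizes}
|V_1| = |V_3|+1,~~~|V_1| \geq 2,~~~\mbox{and}~~~|V_2| \geq 3.
\end{equation}
Put $\calT = \calT(V_1,V_2,V_3)$, so that $|\calT|=t(n)$ by Fact~\ref{fact:Turan}.

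\subsection{Changing the Triples through One Pair}

Fix two distinct elements $u,u' \in V_1$. A triple $\{u,u',w\}$ belongs to $\calT$ if and only if $w \in (V_1 \setminus \{u,u'\}) \cup V_2$. For a set $O \subseteq V_2$, let $\calT_O$ be the family obtained from $\calT$ by
\begin{itemize}
  \item deleting the triples $\{u,u',w\}$ with $w \in (V_1 \setminus \{u,u'\}) \cup O$, and
  \item adding the triples $\{u,u',w\}$ with $w \in V_3$.
\end{itemize}
The triples that do not contain both $u$ and $u'$ are left unchanged.

\begin{lemma}\label{lemma:switch}
For every $O \subseteq V_2$, it holds that $|\calT_O| = t(n)+1-|O|$. A $4$-subset of $[n]$ is not covered by $\calT_O$ if and only if it has the form $\{u,u',x,y\}$ with $x,y \in O$.
\end{lemma}

\begin{proof}
We delete $|V_1|-2+|O|$ triples and add $|V_3|$ new ones. By~\eqref{eq:sizes}, the size of the family changes by $1-|O|$.

Let $A$ be a $4$-subset of $[n]$. If $A$ does not contain both $u$ and $u'$, then none of its triples is deleted, so it is covered by Fact~\ref{fact:Turan}. Suppose, then, that $A = \{u,u',x,y\}$, and consider the following three cases.
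\begin{itemize}
  \item One of $x$ and $y$, say $x$, lies in $V_3 \cup (V_2 \setminus O)$. Then $\{u,u',x\} \in \calT_O$, so $A$ is covered.
  \item Both $x$ and $y$ lie in $V_1 \cup O$, and one of them, say $x$, lies in $V_1$. Then the triple $\{u,x,y\}$ is either contained in $V_1$, or has two elements in $V_1$ and one in $V_2$. Hence it belongs to $\calT$. Since it avoids $u'$, it also belongs to $\calT_O$, so $A$ is covered.
  \item Both $x$ and $y$ lie in $O$. The triples $\{u,u',x\}$ and $\{u,u',y\}$ were deleted. The triples $\{u,x,y\}$ and $\{u',x,y\}$ have two elements in $V_2$ and one in $V_1$, so they do not belong to $\calT$, and they were not added. Hence $A$ is not covered.
\end{itemize}
These cases are exhaustive, and the lemma follows.
\end{proof}

\begin{remark}
For $|O|=1$, Lemma~\ref{lemma:switch} gives another Tur\'an system of size $t(n)$. For $|O|=2$, it gives $t(n)-1$ triples that cover all the $4$-sets but one. Hence, if Conjecture~\ref{conj:Turan} holds, then a $3$-uniform hypergraph can exceed the extremal number of edges and still contain only one tetrahedron. This is where the case $s=3$ departs from the case $s=2$.
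\end{remark}

\subsection{The Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:sizes}, we can choose a set $O \subseteq V_2$ of size $3$. By Lemma~\ref{lemma:switch}, the family $\calT_O$ has $t(n)-2$ triples, and it covers all the $4$-subsets of $[n]$ except for three, which are contained in the $5$-set $S = \{u,u'\} \cup O$.

Use one color for each triple of $\calT_O$, and give every covered $4$-set the color of an arbitrary triple of $\calT_O$ that it contains. Two sets that receive the same color in this way share three elements. Give the three remaining $4$-sets one additional color. Any two of them are $4$-subsets of $S$, so they share three elements as well. We obtain a proper coloring of $K(n,4,3)$ with at most $t(n)-1$ colors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:incompatible}]
For every $n \geq 8$ that is not divisible by $3$ and satisfies $T(n,4,3)=t(n)$, Theorem~\ref{thm:main} gives $\chi(K(n,4,3))<T(n,4,3)$. By assumption, there are infinitely many such $n$.
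\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Let $n=3m+1$, where $m \geq 3$ and $m \equiv 1 \pmod{r-1}$. Then $t(n)-1 = m^2(2m-1)-1$ is divisible by $r-1$. Fact~\ref{fact:merge} and Theorem~\ref{thm:main} therefore imply that $\chi_r(n,4,3) \leq \frac{t(n)-1}{r-1}$.
\end{proof}

\section{A Lower Bound on the Chromatic Number}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix integers $k>s \geq 2$ and $r \geq 2$, and put $C = (r-1)^2 \cdot k \cdot \binom{k}{s}$.

\subsection{Kernels of Admissible Families}

The following lemma is a form of the kernel method, which appears in the work of Hajnal and Rothschild~\cite{HR73} and was applied to the present problem in~\cite{FF86,AFL86}. We prove the version that we need, with an explicit constant.

\begin{lemma}\label{lemma:kernel}
Let $\calF \subseteq \binom{[n]}{k}$ be an $(r,s)$-admissible family that is not trivial. Then there exist families $\calD \subseteq \binom{[n]}{s}$ and $\calE \subseteq \binom{[n]}{s+1}$, with $|\calD| \leq r-2$ and $|\calE| \leq C$, such that $\calD \cup \calE$ covers every member of $\calF$.
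\end{lemma}

\begin{proof}
Call an $s$-set $D$ {\em popular} if for every $W \subseteq [n]$ with $|W| \leq (r-1)k$, there exists a set $F \in \calF$ such that $D \subseteq F$ and $(F \setminus D) \cap W = \emptyset$. Let $\calD$ be the family of popular sets.

We first show that $|\calD| \leq r-2$. Suppose that $E_1,\ldots,E_{r-1}$ are distinct popular sets. Since $\calF$ is not trivial, it has a member $E_r$ that contains none of them. The pairwise intersections of $E_1,\ldots,E_r$ are then all of size smaller than $s$. For $i=1,\ldots,r-1$ in turn, let $W$ be the union of the current sets $E_j$ with $j \neq i$, so that $|W| \leq (r-1)k$. Replace $E_i$ by a member $F$ of $\calF$ with $E_i \subseteq F$ and $(F \setminus E_i) \cap W = \emptyset$. Such a replacement does not change any of the pairwise intersections. At the end, we have $r$ members of $\calF$ whose pairwise intersections are of size smaller than $s$, contradicting admissibility.

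Next, let $G_1,\ldots,G_p$ be a maximal collection of members of $\calF$ whose pairwise intersections are of size smaller than $s$. Then $p \leq r-1$, and every member of $\calF$ shares at least $s$ elements with some $G_i$. Hence every member of $\calF$ contains a set from $\calD^* = \bigcup_{i=1}^{p} \binom{G_i}{s}$, and $|\calD^*| \leq (r-1) \cdot \binom{k}{s}$.

For every $D \in \calD^*$ that is not popular, there is a set $W_D$ of size at most $(r-1)k$ such that each member of $\calF$ that contains $D$ also contains an element of $W_D \setminus D$. Define
\[ \calE = \big\{ D \cup \{x\} ~\big|~ D \in \calD^* \setminus \calD,~x \in W_D \setminus D \big\}.\]
Then $|\calE| \leq C$, and $\calD \cup \calE$ covers every member of $\calF$.
\end{proof}

\subsection{Restricting to a Random Subset}

We now turn a coloring into a Tur\'an system on a smaller ground set.

\begin{lemma}\label{lemma:sample}
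Suppose that $\binom{[n]}{k}$ is the union of $N$ families that are $(r,s)$-admissible, and that $b$ of them are not trivial. Then, for every integer $m$ with $k \leq m \leq \frac{n}{2C}$,
\[ \frac{T(m,k,s)}{\binom{m}{s}} \leq \frac{(r-1) \cdot N - b/2}{\binom{n}{s}}.\]
\end{lemma}

\begin{proof}
We associate with each of the $N$ families a collection of sets, called its kernels, that covers all of its members. For a trivial family, we take at most $r-1$ sets of size $s$, as in Definition~\ref{def:admissible}. For a non-trivial family, we take the at most $r-2$ sets of size $s$ and the at most $C$ sets of size $s+1$ given by Lemma~\ref{lemma:kernel}. Every $k$-subset of $[n]$ then contains a kernel.

Let $X$ be a uniformly random $m$-subset of $[n]$. Form a family $\calT_X \subseteq \binom{X}{s}$ by taking every kernel of size $s$ that is contained in $X$, as well as one $s$-subset of every kernel of size $s+1$ that is contained in $X$. Every $k$-subset of $X$ contains a kernel, which necessarily lies in $X$. Hence $\calT_X$ is a Tur\'an $(k,s)$-system on $X$, and $|\calT_X| \geq T(m,k,s)$.

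A fixed $s$-set is contained in $X$ with probability $\rho = \binom{m}{s}/\binom{n}{s}$, and a fixed $(s+1)$-set is contained in $X$ with probability
\[ \rho \cdot \frac{m-s}{n-s} \leq \rho \cdot \frac{m}{n} \leq \frac{\rho}{2C}.\]
Thus, in expectation, a trivial family contributes at most $(r-1) \cdot \rho$ sets to $\calT_X$, and a non-trivial family contributes at most $(r-2) \cdot \rho + \rho/2$. Summing over the families, we get $T(m,k,s) \leq \rho \cdot ((r-1) \cdot N - b/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows from Fact~\ref{fact:merge}. For the remaining statements, let $n \geq 2Ck$ and put $m = \lfloor \frac{n}{2C} \rfloor$, so that $m \geq k$ and $m \geq \frac{n}{4C}$. Consider a coloring with $N = \chi_r(n,k,s)$ colors whose classes are $(r,s)$-admissible, and let $b$ be the number of its non-trivial classes. By Lemmas~\ref{lemma:sample} and~\ref{lemma:blowup},
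\[ (r-1) \cdot N - \frac{b}{2} \geq \binom{n}{s} \cdot \frac{T(m,k,s)}{\binom{m}{s}} \geq T(n,k,s) - \frac{1}{m} \cdot \binom{s}{2} \cdot \binom{n}{s}.\]
Since $\binom{s}{2} \cdot \binom{n}{s} \leq \frac{n^s}{2 \cdot (s-2)!} \leq \frac{n^s}{2}$ and $\frac{1}{m} \leq \frac{4C}{n}$, it follows that
\[ (r-1) \cdot N - \frac{b}{2} \geq T(n,k,s) - 2C \cdot n^{s-1}.\]
As $b \geq 0$, this proves the lower bound. Combining the same inequality with the upper bound $(r-1) \cdot N \leq T(n,k,s)+r-2$, we obtain $b \leq 4C \cdot n^{s-1} + 2(r-2)$, which completes the proof.
\end{proof}

\end{document}
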